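\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coCone}{coCone}
\DeclareMathOperator{\Cycle}{Cycle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frakS}{\mathfrak{S}}
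\newcommand{\sfSt}{\mathsf{St}}
\newcommand{\sfAut}{\mathsf{Aut}}
\newcommand{\sfHel}{\mathsf{Hel}}
\newcommand{\twoPerv}{\mathsf{2}\overline{\mathsf{Perv}}}
\newcommand{\two}{(\infty,2)}

\title{Radon Transform of Perverse Schobers via Biduality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okitani has attached an $\two$-category of microlocal perverse schobers to a plane curve, and has conjectured that it is unchanged on passing to the dual curve. For $y^m=x^n$, Okitani established this on equivalence classes of objects. We give a short proof, which yields the full equivalence of $\two$-categories for these curves. The point is that a schober maps canonically to its double transform, and that this map can be checked to be invertible on one semiorthogonal component at a time, without computing any gluing data.
\end{abstract}

\maketitle

\tableofcontents

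\section{Introduction}
The Radon transform matches perverse sheaves on a projective space with those on its dual, once local systems are factored out on both sides \cite{Br}. Okitani \cite{Ok} has proposed a counterpart for the perverse schobers of Kapranov--Schechtman \cite{KS}. In this theory, a suitable plane curve $C$ determines an $\two$-category $\twoPerv(\bbC^2,C)$ of localized schobers. According to \cite[Conjectures 1.8 and 9.3]{Ok}, the dual curve $\check C$, which parametrizes limits of tangent lines $y=ax-b$ to $C$, should determine an equivalent one.

\subsection{The aim of this paper}
Fix integers $0<m<n$ and put $\ell=n-m$. At a point of $C_{m,n}=\{y^m=x^n\}$ other than the origin, the tangent line has $a=ny/(mx)$ and $b=\ell y/m$. Therefore
\[\check C_{m,n}=\{(mb/\ell)^{\ell}=(ma/n)^n\}.\]
Our aim is an elementary proof of the following.

\begin{thm}\label{thm:main}
    There is an equivalence of $\two$-categories
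    \[\twoPerv(\bbC^2_{x,y},C_{m,n})\simeq\twoPerv(\bbC^2_{a,b},\check C_{m,n}).\]
\end{thm}

Passing to equivalence classes of objects gives the Radon invariance theorem of Okitani \cite[Theorems 1.9, 9.5 and 9.7]{Ok}. We take the definitions from \cite{Ok}, and use none of the results proved there.

\subsection{Main constructions and results}
An \emph{$m$-helix} in a stable category $\Phi$ is a sequence of subcategories $(\Phi_i)_{i\in\bbZ}$ in which any $m$ consecutive terms form a semiorthogonal decomposition (SOD). Those with $\Phi_{i+n}=\Phi_i$ form an $\two$-category $\sfHel(m,n)$, with an automorphism $\tau$ that shifts the indices. The core of the paper is the next statement, proved as Theorem~\ref{thm:gale}.

\begin{thm}\label{thm:introgale}
    There are functors $G:\sfHel(m,n)\to\sfHel(n-m,n)$ such that $G\tau\simeq\tau^{-1}G$ and $GG\simeq\tau^{-m}$. In particular, they are equivalences.
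\end{thm}

As in \cite{Ok}, the transform of $\Phi$ is the category $\calA$ of diagrams
\[u=(0=u_n\to u_{n-1}\to\cdots\to u_0=0),\qquad \Cone(u_i\to u_{i-1})\in\Phi_i.\]
The difficulty is to show that the transform $\calB$ of $\calA$ is $\Phi$ again, and to keep track of the autoequivalence that a schober carries. We do this in three steps.
\begin{itemize}
    \item Step 1: An object $\phi\in\Phi$ defines functors $u\mapsto\Hom(u_i,\phi)$ on $\calA$. Their representing objects form an object $\eta\phi\in\calB$. This is the analogue of the map from a vector space to its double dual.
    \item Step 2: A functor between helices is an equivalence as soon as it is one on every term. On a single term, $\eta$ is visibly a composite of three equivalences.
    \item Step 3: A schober on $C_{m,n}$ is a fixed point of $\tau^{-m}$ on $\sfHel(m,n)$. Since $G$ turns $\tau^{-m}$ into $\tau^m=\tau^{-\ell}$, Theorem~\ref{thm:main} follows formally.
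\end{itemize}

\subsection{Relation to other work}
The category $\calA$, its components and its autoequivalence are due to Okitani \cite[\S9.2]{Ok}. So is the translation from schobers to periodic SODs \cite[Theorem 4.5 and Proposition 8.13]{Ok}, which we reprove in \S\ref{section:radon} in the form that we need.

What is new here is the proof of invertibility. In \cite{Ok}, the double transform is unwound into a category of triangular bicomplexes. This is recognized as a Fukaya--Seidel category in \cite[Lemma 9.9]{Ok}, by an induction that relies on a 2-Segal simplicial $\two$-category of adjunctions \cite[Proposition 5.16]{Ok}. That structure is developed over \cite[\S\S2--5]{Ok} and uses the $\two$-categorical Kan extensions of \cite{AHM}. Steps 1 and 2 replace this whole chain by Lemma~\ref{lem:rigid} and the argument of \S\ref{subsection:biduality}. Step 3 removes the need to follow the autoequivalence through the double transform. The statement about $\two$-categories comes with the proof, because $\eta$ is canonical. We do not discuss the separate theorem of \cite{Ok} on stabilizing the symplectic suspension.

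Helices go back to Gorodentsev--Rudakov \cite{GR}, and the basic theory of SODs and their mutations to Bondal--Kapranov \cite{BK}. Periodic $2$-helices are the polygons of recollements of Iyama--Kato--Miyachi \cite{IKM} and the periodic SODs of Dyckerhoff--Kapranov--Schechtman \cite{DKS}. For $m=2$, the principle in Step 2 appears in \cite[\S1]{IKM}, and we use the same argument for general $m$. The rotation in \S\ref{subsection:rotation} is the familiar paracyclic symmetry of the Waldhausen construction \cite{Lu}.

The linear algebra behind Theorem~\ref{thm:introgale} is Gale duality for cyclic configurations of lines. See Morier-Genoud--Ovsienko--Schwartz--Tabachnikov \cite{MOST}, and Dou\c{c}ot--Hohl \cite{DH}, who relate a functorial form of this duality to the Fourier transform of Stokes data.

\subsection{Conventions}
Let $k$ be a commutative ring spectrum, and $\sfSt_k$ the $\two$-category of $k$-linear stable presentable $\infty$-categories and $k$-linear colimit-preserving functors. The letter $\Phi$ denotes an object of $\sfSt_k$. Subcategories of $\Phi$ are full, stable and closed under isomorphism, and $\Hom$ is the mapping spectrum. Since $\Mod_k$ is generated by $k$ under colimits and shifts, $k$-linearity is automatic for subcategories closed under colimits, and for colimit-preserving right adjoints of $k$-linear functors.

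If $\alpha$ is an automorphism of an $\two$-category $\mathsf C$, then $\Fix(\mathsf C,\alpha)$ denotes the equalizer of $\id$ and $\alpha$. Its objects are pairs consisting of $c\in\mathsf C$ and an equivalence $c\to\alpha c$.

\subsection{Organization of paper}
In \S\ref{section:helices}, we collect the elementary properties of helices, including Step 2. In \S\ref{section:gale}, we construct $G$ and $\eta$ and prove Theorem~\ref{thm:introgale}. In \S\ref{section:radon}, we recall the definition of localized schobers and deduce Theorem~\ref{thm:main}.

\section{Semiorthogonal decompositions and helices}\label{section:helices}
A \emph{tower} of length $r$ in $\Phi$ is a diagram $u=(u_r\to\cdots\to u_0)$. Its \emph{pieces} are the objects $p_iu=\Cone(u_i\to u_{i-1})$ for $1\le i\le r$. Maps of towers are computed by
\begin{equation}\label{eq:hom}
    \Hom(u,u')\simeq\Hom(u_0,u'_0)\underset{\Hom(u_1,u'_0)}{\times}\Hom(u_1,u'_1)\underset{\Hom(u_2,u'_1)}{\times}\cdots\underset{\Hom(u_r,u'_{r-1})}{\times}\Hom(u_r,u'_r).
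\end{equation}

\begin{defn}
    A list $(\Phi_1,\dots,\Phi_m)$ of subcategories of $\Phi$ is \emph{semiorthogonal} if $\Hom(\Phi_j,\Phi_i)=0$ for $i<j$. A \emph{filtration} of $\phi\in\Phi$ is a tower $u$ of length $m$ with $u_m=0$, $u_0=\phi$ and $p_iu\in\Phi_i$. The list is an \emph{SOD} if it is semiorthogonal and every object has a filtration.
\end{defn}

\begin{defn}
    An \emph{$m$-helix} $H$ is a category $\Phi\in\sfSt_k$ with subcategories $(\Phi_i)_{i\in\bbZ}$ such that every \emph{window} $(\Phi_{i+1},\dots,\Phi_{i+m})$ is an SOD. The helix $\tau H$ has the same underlying category, and has $i$th term $\Phi_{i+1}$.

    The objects of $\sfHel(m,n)$ are the $m$-helices with $\Phi_{i+n}=\Phi_i$ for all $i$. The mapping category from $H$ to $H'$ is the full subcategory of $\sfSt_k(\Phi,\Phi')$ on the functors that send $\Phi_i$ into $\Phi'_i$ for all $i$. Thus $\tau^n=\id$ on $\sfHel(m,n)$.
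\end{defn}

In \S\ref{subsection:sod} we review some standard facts on SODs, with proofs. In \S\ref{subsection:rigid} we apply them to helices.

\subsection{Filtrations}\label{subsection:sod}

\begin{lem}\label{lem:sod}
    Let $\frakS=(\Phi_1,\dots,\Phi_m)$ be a semiorthogonal list.
    \begin{enumerate}
        \item If $\frakS$ is an SOD, then $u\mapsto u_0$ is an equivalence from the category of filtrations to $\Phi$.
        \item Suppose that $\frakS$ is an SOD, and write $u$ for the filtration of $\phi$. Then $\phi\mapsto p_1u$ is left adjoint to the inclusion of $\Phi_1$, and $\phi\mapsto p_mu$ is right adjoint to the inclusion of $\Phi_m$. Moreover, $\phi$ is left orthogonal to $\Phi_1,\dots,\Phi_r$, or right orthogonal to $\Phi_{r+1},\dots,\Phi_m$, exactly when its pieces in those subcategories vanish.
        \item Suppose that all the inclusions have left adjoints, or that all have right adjoints. Then $\frakS$ is an SOD if and only if these adjoints are jointly conservative.
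    \end{enumerate}
\end{lem}

\begin{proof}
    (1) Let $u,u'$ be filtrations. As $u_i$ is an iterated extension of objects of $\Phi_{i+1},\dots,\Phi_m$, we have $\Hom(u_i,p_iu')=0$. So $\Hom(u_i,u'_i)\to\Hom(u_i,u'_{i-1})$ is invertible, and \eqref{eq:hom} collapses to $\Hom(u_0,u'_0)$.

    (2) Suppose that $p_iu=0$ unless $s\le i\le t$. Semiorthogonality gives $\Hom(\phi,\psi)\simeq\Hom(p_su,\psi)$ for $\psi\in\Phi_s$, and $\Hom(\psi,\phi)\simeq\Hom(\psi,p_tu)$ for $\psi\in\Phi_t$. The adjunctions are the case $s=1$, $t=m$. For the last assertion, take $\psi$ to be the first or the last nonzero piece.

    (3) If $\frakS$ is an SOD, an object killed by all the adjoints is orthogonal to itself, hence zero. Conversely, given jointly conservative left adjoints $L_i$, put $u_0=\phi$ and $u_i=\coCone(u_{i-1}\to L_iu_{i-1})$. Since $L_j\Phi_i=0$ for $j<i$, induction gives $L_ju_i=0$ for $j\le i$. Hence $u_m=0$. The case of right adjoints is dual, as replacing $u_i$ by $\Cone(u_i\to u_0)$ shows that the notion of SOD is self-dual.
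\end{proof}

\subsection{Functors between helices}\label{subsection:rigid}
Each term $\Phi_i$ of a helix begins one window and ends another. By Lemma~\ref{lem:sod}(2), its inclusion has a left adjoint $L_i$ and a right adjoint $R_i$, and $\Phi_i$ is a left orthogonal, hence closed under colimits. It follows that a colimit of filtrations is a filtration, so that $R_i$ preserves colimits. Being the kernel of $\Cone(R_i\to\id)$, the category $\Phi_i$ lies in $\sfSt_k$.

\begin{lem}\label{lem:turn}
    In an $m$-helix, $R_j$ vanishes on $\Phi_i$ for $j-m<i<j$, and restricts to an equivalence $\Phi_{j-m}\to\Phi_j$.
\end{lem}

\begin{proof}
    Let $\calM$ be the subcategory generated by the $\Phi_i$ with $j-m<i<j$. By semiorthogonality, $L=L_{j-m}$ and $R=R_j$ vanish on $\calM$. By Lemma~\ref{lem:sod}(2), the cones of $R\phi\to\phi$ and $\phi\to L\phi$ lie in $\calM$. Hence $LR\simeq L$ and $RL\simeq R$, so $L$ and $R$ restrict to inverse equivalences.
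\end{proof}

\begin{lem}\label{lem:rigid}
    Let $H,H'$ be $m$-helices, and let $F:\Phi\to\Phi'$ be an exact functor that sends $\Phi_i$ into $\Phi'_i$ for all $i\in\bbZ$. Then $F$ commutes with every $L_i$ and $R_i$. If each $\Phi_i\to\Phi'_i$ is an equivalence, then so is $F$.
\end{lem}

\begin{proof}
    For every window, $F$ takes filtrations to filtrations. The first claim therefore follows from Lemma~\ref{lem:sod}(2). Under the further hypothesis, for $\psi\in\Phi_i$ and $\phi\in\Phi$ we get
    \[\Hom(\psi,\phi)\simeq\Hom(\psi,R_i\phi)\simeq\Hom(F\psi,R'_iF\phi)\simeq\Hom(F\psi,F\phi).\]
    The $\Phi_i$ generate $\Phi$ under extensions, so $F$ is fully faithful. Its essential image is then a stable subcategory containing every $\Phi'_i$, and so equals $\Phi'$.
\end{proof}

The remaining lemma serves only to make sense of the braid group action in the definition of schobers. Recall that the mutation $\sigma_j$ of an SOD replaces the pair $(\Phi_j,\Phi_{j+1})$ by $(\Phi_{j+1},\Psi_j)$, where $\Psi_j$ is the left orthogonal to $\Phi_{j+1}$ in the subcategory generated by the pair.

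\begin{lem}\label{lem:mutate}
    Let $0<i<m$. Applying $\sigma_j$ to an $m$-helix for all $j\equiv i\pmod m$ gives an $m$-helix, and likewise for $\sigma_j^{-1}$. A functor that preserves the terms of a helix also preserves the mutated terms.
\end{lem}

\begin{proof}
    The existence of $L_{j+1}$ shows that $(\Phi_{j+1},\Psi_j)$ is an SOD of the subcategory generated by $\Phi_j$ and $\Phi_{j+1}$. This settles the windows that contain a whole pair. Any other window has the form $(\Psi_{j-m},\Phi_{j+2-m},\dots,\Phi_{j-1},\Phi_{j+1})$. Its first $m-1$ terms form an SOD of ${}^\perp\Phi_{j+1-m}$. This category equals $\Phi_{j+1}^\perp$, since both are generated by $\Phi_{j+2-m},\dots,\Phi_j$. So this window is an SOD too. A functor preserving the terms commutes with $L_{j+1}$, hence preserves $\Psi_j$. The inverse mutation is dual.
\end{proof}

Thus an $m$-helix is the same thing as an $m$-term SOD that is $\infty$-admissible in the sense of \cite{Ok}, meaning that it can be mutated indefinitely.

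\section{Gale duality for periodic helices}\label{section:gale}
A \emph{cycle} in $\Phi$ is a tower $u$ of length $n$ with $u_n=u_0=0$. Cycles form a category $\Cycle_n(\Phi)\in\sfSt_k$, and we read the indices of their pieces modulo $n$.

\begin{defn}\label{defn:gale}
    For $H\in\sfHel(m,n)$ and $j\in\bbZ$, put
    \begin{align*}
        \calA=\calA(H)&=\{u\in\Cycle_n(\Phi): p_iu\in\Phi_i\text{ for all }i\},\\
        \calA_j=\calA_j(H)&=\{u\in\calA: p_iu=0\text{ for }j<i<j+\ell\}.
    \end{align*}
    The \emph{Gale dual} $GH$ is the category $\calA$ with the sequence of subcategories $(GH)_i=\calA_{1-i}$.
\end{defn}

The category $\calA$ is the common kernel of the colimit-preserving functors $\Cone(R_ip_i\to p_i)$, so it lies in $\sfSt_k$. A morphism of helices acts on cycles termwise and commutes with the $p_i$, so it preserves $\calA$ and each $\calA_j$. Thus $G$ inherits $\two$-functoriality from $\Cycle_n(-)$.

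\begin{thm}\label{thm:gale}
    The Gale dual is a functor $G:\sfHel(m,n)\to\sfHel(\ell,n)$, and there are natural equivalences $G\tau\simeq\tau^{-1}G$ and $GG\simeq\tau^{-m}$. In particular, $G$ is an equivalence of $\two$-categories.
\end{thm}

On objects, this recovers \cite[Theorem 1.4]{Ok}. We compare $G\tau$ with $\tau^{-1}G$ in \S\ref{subsection:rotation}, show that $GH$ is a helix in \S\ref{subsection:dual}, and identify $GG$ in \S\ref{subsection:biduality}.

Both natural equivalences will be restrictions of operations on diagrams that are built from finite limits and colimits. Any such operation is coherently natural in $\Phi\in\sfSt_k$, since it is obtained from the case $\Phi=\Mod_k$ by applying $-\otimes_k\Phi$.

\subsection{Rotation}\label{subsection:rotation}

\begin{lem}\label{lem:rotation}
    The formula $(\rho u)_i=\coCone(u_{i+1}\to u_1)$, for $0\le i<n$, defines an autoequivalence $\rho$ of $\Cycle_n(\Phi)$. It satisfies $p_i\rho\simeq p_{i+1}$ for $1\le i<n$, and $p_n\rho\simeq p_1[-2]$.
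\end{lem}

\begin{proof}
    Consider the category of fiber sequences $v\to w\to c$ of towers of length $n-1$, where $c$ is constant, $v_0=0$ and $w_{n-1}=0$. The condition $v_0=0$ says that $w\to c$ is the canonical map to the constant tower on $w_0$. So the category is equivalent to that of towers $w$ with $w_{n-1}=0$, which are cycles $u$ via $u_{i+1}=w_i$. The condition $w_{n-1}=0$ says that $c[-1]\to v$ is the canonical map from the constant tower on $v_{n-1}$. So the category is also equivalent to that of towers $v$ with $v_0=0$, which are cycles via $v_n=0$. The resulting equivalence $u\mapsto v$ is $\rho$. Finally, $p_iv\simeq p_iw=p_{i+1}u$ for $i<n$, and $p_nv=v_{n-1}\simeq u_1[-1]\simeq p_1u[-2]$.
\end{proof}

By periodicity, $\rho$ restricts to an equivalence $\calA(H)\to\calA(\tau H)$, which carries $\calA_j(H)$ onto $\calA_{j-1}(\tau H)$. In other words, it is a natural equivalence
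\begin{equation}\label{eq:rho}
    \rho:GH\xrightarrow{\ \sim\ }\tau G\tau H.
\end{equation}

\subsection{The dual helix}\label{subsection:dual}

\begin{prop}\label{prop:dual}
    Each functor $p_j:\calA\to\Phi_j$ has a fully faithful right adjoint $q_j$, whose essential image is $\calA_j$. Moreover, $GH\in\sfHel(\ell,n)$.
\end{prop}

\begin{proof}
    For $u\in\calA$, the part $0=u_n\to\cdots\to u_\ell$ is a filtration of $u_\ell$ for the window $(\Phi_{\ell+1},\dots,\Phi_n)$. By Lemma~\ref{lem:sod}(1), forgetting it identifies $\calA$ with the category of towers
    \[u_\ell\to\cdots\to u_1\to u_0=0,\qquad p_iu\in\Phi_i\quad(1\le i\le\ell).\]
    On this category, $p_1,\dots,p_\ell$ are jointly conservative. Since $p_1u=u_1[1]$, a right adjoint of $p_1$ sends $\phi\in\Phi_1$ to the tower $\phi[-1]=\cdots=\phi[-1]\to0$. This functor is fully faithful, and its image is defined by $p_2=\cdots=p_\ell=0$.

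    Apply these observations to $\tau^{j-1}H$ and transport them along $\rho^{j-1}$. This proves the first claim for every $j$, and shows that $p_j,\dots,p_{j+\ell-1}$ are jointly conservative.

    The inclusion of $\calA_i$ thus has the left adjoint $q_ip_i$, which by definition kills $\calA_h$ when $h<i<h+\ell$. So each list $(\calA_{j+\ell-1},\dots,\calA_j)$ is semiorthogonal with jointly conservative left adjoints. By Lemma~\ref{lem:sod}(3), it is an SOD. Periodicity is clear.
\end{proof}

\subsection{Biduality}\label{subsection:biduality}

\begin{proof}[Proof of Theorem~\ref{thm:gale}]
    Given \eqref{eq:rho} and Proposition~\ref{prop:dual}, it remains to identify $GG$. Write $\calB=\calA(GH)$ and $\calB_i=\calA_i(GH)$, so that $(GGH)_j=\calB_{1-j}$. Explicitly, $\calB$ consists of the cycles $v$ in $\calA$ with $p_{1-i}v\in\calA_i$ for all $i$, and
    \[\calB_{1-j}=\{v\in\calB: p_{1-i}v=0\text{ for }j-m<i<j\}.\]

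    \emph{Construction of $\eta$.} For $\phi\in\Phi$, $u\in\calA$ and $1\le j\le n$, there is a fiber sequence
    \begin{equation}\label{eq:fiber}
        \Hom(u,q_jR_j\phi)\simeq\Hom(p_ju,\phi)\to\Hom(u_{j-1},\phi)\to\Hom(u_j,\phi).
    \end{equation}
    Since $u_0=0$, induction on $j$ shows that each functor $u\mapsto\Hom(u_j,\phi)$ is representable on $\calA$. By the Yoneda lemma, the representing objects assemble into an exact functor $\eta:\Phi\to\Cycle_n(\calA)$, with
    \begin{equation}\label{eq:eta}
        \Hom(u,(\eta\phi)_i)\simeq\Hom(u_{n-i},\phi).
    \end{equation}
    The last arrow in \eqref{eq:fiber} is represented by $(\eta\phi)_{n+1-j}\to(\eta\phi)_{n-j}$. Taking its cone and reading indices modulo $n$, we find
    \begin{equation}\label{eq:pieces}
        p_{1-j}\,\eta\simeq q_jR_j[1].
    \end{equation}
    In particular, $\eta$ takes values in $\calB$.

    \emph{Invertibility.} The functors $R_i$ with $j-m<i<j$ vanish on $\Phi_{j-m}$. By \eqref{eq:pieces}, $\eta$ therefore sends $\Phi_{j-m}$ into $\calB_{1-j}$, and the following square commutes.
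    \[\begin{tikzcd}[column sep=large]
        \Phi_{j-m} \arrow[r,"\eta"] \arrow[d,"R_j"'] & \calB_{1-j} \arrow[d,"p_{1-j}"] \\
        \Phi_j \arrow[r,"{q_j[1]}"'] & \calA_j
    \end{tikzcd}\]
    The left arrow is an equivalence by Lemma~\ref{lem:turn}. The bottom and right arrows are equivalences by Proposition~\ref{prop:dual}, applied to $H$ and to $GH$ respectively. Hence the top arrow is an equivalence for every $j$. By Lemma~\ref{lem:rigid}, $\eta$ is an equivalence $\Phi\to\calB$, and it matches the terms of $\tau^{-m}H$ with those of $GGH$.

    \emph{Naturality.} The inverse of $\eta$ is its left adjoint. For $v\in\calB$, write $v_{i,j}=(v_i)_j\in\Phi$. Combining \eqref{eq:hom} and \eqref{eq:eta} gives $\Hom(v,\eta\phi)\simeq\Hom(\epsilon v,\phi)$, where
    \[\epsilon v=\colim\big(v_{0,n}\leftarrow v_{1,n}\to v_{1,n-1}\leftarrow v_{2,n-1}\to\cdots\leftarrow v_{n,1}\to v_{n,0}\big).\]
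    This finite colimit is a morphism in $\sfSt_k$, natural in $H$. So $\epsilon$ is a natural equivalence $GG\simeq\tau^{-m}$. Exchanging $m$ and $\ell$ shows that the composite in the other order is invertible as well. Hence $G$ is an equivalence.
\end{proof}

\section{Radon transform for \texorpdfstring{$y^m=x^n$}{y\^{}m=x\^{}n}}\label{section:radon}
We begin with the definitions of \cite[\S\S3, 4 and 8]{Ok}. Let $\sfAut=\Fix(\sfSt_k,\id)$ be the $\two$-category of pairs $(\Phi,T)$, where $T$ is an autoequivalence of $\Phi$.

\begin{defn}\label{defn:aut}
    An object of $\sfAut(m)$ is a pair $(\Phi,T)\in\sfAut$ with a semiorthogonal list $\frakS=(\Phi_1,\dots,\Phi_m)$ such that
    \begin{enumerate}
        \item the inclusions have right adjoints $R_i$ in $\sfSt_k$, which are jointly conservative;
        \item the functor $R_iT:\Phi_j\to\Phi_i$ vanishes for $i<j$ and is an equivalence for $i=j$.
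    \end{enumerate}
    The mapping categories are the full subcategories of those of $\sfAut$ on the functors $F$ that send $\Phi_i$ into $\Phi'_i$, and for which $FR_i\to R'_iF$ is invertible, for $1\le i\le m$.
\end{defn}

By Lemma~\ref{lem:sod}(3), $\frakS$ is an SOD. The braid group acts on $\sfAut(m)$ over $\sfAut$ by mutating $\frakS$. (The mutations exist and are functorial by Lemmas~\ref{lem:mutate} and~\ref{lem:schober}, and the braid relations are classical \cite{BK}.) This gives a local system of $\two$-categories on the space of configurations of $m$ points in $\bbC$, mapping to the constant local system $\sfAut$.

\begin{defn}\label{defn:curve}
    Let $C=\{y^m=cx^n\}$ with $c\ne0$. Its fibers over $x\in\bbC^\times$ are configurations of $m$ points, so the local system above pulls back to a local system $\underline{\sfAut}(m)$ on $\bbC^\times$. The $\two$-category of \emph{localized schobers} on $C$ is
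    \[\twoPerv(\bbC^2,C)=\Gamma(\bbC^\times,\underline{\sfAut}(m))\times_{\Gamma(\bbC^\times,\sfAut)}\Gamma(\bbC,\sfAut).\]
\end{defn}

Shrinking the base $\bbC$ to a disc about $0$ does not change this, so what follows also applies to the germ of $C$. In \S\ref{subsection:fixed} we prove the following description, and in \S\ref{subsection:proof} we combine it with Gale duality.

\begin{prop}\label{prop:fixed}
    For $C$ as above, $\twoPerv(\bbC^2,C)\simeq\Fix(\sfHel(m,n),\tau^{-m})$.
\end{prop}

\subsection{Localized schobers as fixed points}\label{subsection:fixed}

\begin{lem}\label{lem:schober}
    Let $(\Phi,T)\in\sfAut$, and extend a list $\frakS=(\Phi_1,\dots,\Phi_m)$ to all integer indices by $\Phi_{i-m}=T\Phi_i$. Then $(\frakS;\Phi,T)$ belongs to $\sfAut(m)$ if and only if $(\Phi_i)_{i\in\bbZ}$ is an $m$-helix. The morphisms of $\sfAut(m)$ are the morphisms of $\sfAut$ that preserve all terms of these helices.
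\end{lem}

\begin{proof}
    For a helix, the conditions of Definition~\ref{defn:aut} hold by Lemma~\ref{lem:sod}(3), the beginning of \S\ref{subsection:rigid}, and Lemma~\ref{lem:turn}. Conversely, assume these conditions. Up to a power of $T$, every window has the form
    \[(T\Phi_{r+1},\dots,T\Phi_m,\Phi_1,\dots,\Phi_r),\qquad 1\le r\le m.\]
    This list is semiorthogonal by condition (2), and its inclusions have right adjoints. Suppose that a nonzero object $T\phi$ is right orthogonal to all of its terms. Let $p_iu$ be the first nonzero piece of $\phi$ with respect to $\frakS$. By Lemma~\ref{lem:sod}(2), $i\le r$. Since $R_iT$ kills the later pieces and is invertible on $\Phi_i$, we get $R_iT\phi\simeq R_iTp_iu\ne0$, a contradiction. So the window is an SOD by Lemma~\ref{lem:sod}(3).

    A functor that commutes with $T$ and preserves $\Phi_1,\dots,\Phi_m$ preserves every $\Phi_i$. It then commutes with the $R_i$ by Lemma~\ref{lem:rigid}. This proves the last claim.
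\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
    As $x$ circles the origin once, the fiber of $C$ turns through the angle $2\pi n/m$. For a suitable choice of cuts and orientation, the turn through $2\pi/m$ is the braid $\sigma_{m-1}\cdots\sigma_1$. This braid takes $\frakS$ to the unique SOD that begins with $\Phi_2,\dots,\Phi_m$, so it acts on the helix of Lemma~\ref{lem:schober} by $\tau$. The monodromy of $\underline{\sfAut}(m)$ is therefore $\tau^n$.

    Sections over $\bbC^\times$ are fixed points of the monodromy. So the fiber product in Definition~\ref{defn:curve} is the pullback of the diagonal
    \[\sfAut(m)\to\sfAut(m)\times_{\sfAut}\sfAut(m)\]
    along $(\id,\tau^n)$. Since $\sfAut(m)\to\sfAut$ is fully faithful on mapping categories, this diagonal is an equivalence on mapping categories. Its image consists of the pairs of equal SODs. Hence $\twoPerv(\bbC^2,C)$ is the full sub-$\two$-category of $\sfAut(m)$ defined by $\tau^n\frakS=\frakS$.

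    By Lemma~\ref{lem:schober}, an object of it is a helix $H\in\sfHel(m,n)$ with an autoequivalence $T$ of $\Phi$ such that $T\Phi_i=\Phi_{i-m}$. That is, $T$ is an equivalence $H\to\tau^{-m}H$. By the same lemma, its mapping categories and those of $\Fix(\sfHel(m,n),\tau^{-m})$ are the same full subcategories of the mapping categories of $\sfAut$.
\end{proof}

\subsection{The transform}\label{subsection:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Theorem~\ref{thm:gale}, $G$ is an equivalence and $G\tau^{-m}\simeq\tau^mG=\tau^{-\ell}G$. So it induces an equivalence
    \[\Fix(\sfHel(m,n),\tau^{-m})\simeq\Fix(\sfHel(\ell,n),\tau^{-\ell}).\]
    The curve $\check C_{m,n}$ has the form $b^\ell=ca^n$ with $c\neq0$. By Proposition~\ref{prop:fixed}, the two sides are $\twoPerv(\bbC^2_{x,y},C_{m,n})$ and $\twoPerv(\bbC^2_{a,b},\check C_{m,n})$.
\end{proof}

\begin{rmk}
    On objects, the equivalence is
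    \[(\frakS;\Phi,T)\longmapsto\big((\calA_0,\calA_{-1},\dots,\calA_{1-\ell});\ \calA,\ \rho^mT\big),\]
    where $T$ acts on cycles termwise. Up to a shift, $\rho^mT$ is the functor called $U$ in \cite[\S9.2]{Ok}. The transform is equipped there with $U^{-1}$. We use $U$ itself, because it sends $\calA_j$ to $\calA_{j-m}=\calA_{j+\ell}$, as Lemma~\ref{lem:schober} requires.
\end{rmk}

\begin{eg}
    For the parabola $y=x^2$, a cycle $0\to u_1\to0$ is a single object, so $\calA=\Phi$ and $\rho=[-1]$. The transform is $(\Phi,T)\mapsto(\Phi,T[-1])$. This is the symplectic suspension, in agreement with the prediction of \cite[\S\S1.4 and 9.1]{Ok}.
\end{eg}

\end{document}
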